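# Tracking changepoint posteriors in polylogarithmic time using Rashomon sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian online changepoint detection sums over every possible location of the latest change, so exact inference on $n$ observations takes order $n^2$ operations. Faster methods drop or merge locations, and dropping can lose a constant share of the posterior. For the standard model of changes in a Gaussian mean, we give a deterministic online algorithm that computes the marginal likelihood and the filter to relative error $\varepsilon$. Its amortized cost per observation is polylogarithmic in $n$, $1/\varepsilon$ and the range of the data, on every input and for every prior probability of a change. We also obtain all smoothed change probabilities, the Bayes estimate of the signal, and exact posterior samples in near-linear time. The algorithm enumerates *Rashomon sets*, the values of the current mean that score nearly as well as the best one. Each such set may be large, but we prove that their total complexity over time is near-linear.

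## 1. Introduction

> "Life moves pretty fast. If you don't stop and look around once in a while, you could miss it."
>
> — Ferris Bueller, *Ferris Bueller's Day Off*

We study inference for a sequence whose mean changes at unknown times. Observations arrive one at a time from

$$y_j=\mu_j+\zeta_j,\qquad \zeta_j\overset{\text{iid}}{\sim}\mathcal N(0,1). \tag{1}$$

A change occurs after time $j$ with probability $\rho_j\in(0,1)$, independently over $j$. The changes partition $\{1,\dots,n\}$ into intervals, or *pools*. The mean is constant on each pool, and the pool means are independent $\mathcal N(0,1/\kappa)$. Any known noise variance and prior mean reduce to this case by shifting and rescaling.

This is the model of Yao (1984) and the basic case of Bayesian online changepoint detection (Adams and MacKay, 2007; Fearnhead and Liu, 2007). The exact filter spends order $j$ operations on observation $j$. The usual remedy is to keep only the likely locations of the latest change. An example shows the limits of that remedy.

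**Example 1 (Running example).** Let $y_1=\dots=y_n=0$ and $\kappa=1$, and let each change have prior odds $1/(2\pi\sqrt n)$. At time $n$, every location $1,\dots,n-1$ has posterior probability at least $1/(4\pi n)$ of being the latest change (Appendix A). A method that drops half of these locations therefore has total variation error at least $1/(16\pi)$. □

Can the posterior be tracked at polylogarithmic cost per observation, with guaranteed accuracy on all data? We show that it can. To our knowledge, no algorithm with near-linear total cost and such a guarantee was known, even offline.

We build on the Rashomon Partition Sets that Venkateswaran, Sankar, Chandrasekhar and McCormick (2024) developed for factorial data. They anchor at the best model and use branch and bound to enumerate all models within a window of it. They then bound the size of this set, and bound the error by the mass left outside. For constant $\rho_j$, our prior on partitions is their $\ell_0$ prior for a single ordered feature.

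Example 1 rules out applying this recipe to change locations, so we apply it to the *current mean*. Even then, one Rashomon set can have as many components as there are candidate locations. Our main observation is that the sets arising at different times cannot be both large and different. New data enter through a quadratic, and three well-separated near-optimal points nearly determine that quadratic. A large enumeration can therefore be summarized once and reused.

Section 2 states the results and defines the Rashomon sets. Section 3 pools the candidate locations. Section 4 bounds the size of the Rashomon sets, and Section 5 enumerates them. Sections 6 and 7 discuss related work and limitations. Proofs are in Appendices A–D.

## 2. Changepoint posteriors and Rashomon sets

### 2.1. Posterior over partitions.

Put $S_j=y_1+\dots+y_j$, $r_0=1$ and $r_j=\rho_j/(1-\rho_j)$. Integrating out the mean of the pool $\{i+1,\dots,j\}$ gives the factor

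$$K(i,j)=\sqrt{\frac{\kappa}{2\pi}}\int e^{(S_j-S_i)\mu-(j-i+\kappa)\mu^2/2}\,d\mu=\sqrt{\frac{\kappa}{j-i+\kappa}}\,\exp\left\{\frac{(S_j-S_i)^2}{2(j-i+\kappa)}\right\}.$$

A partition has posterior probability proportional to the product of $r_iK(i,j)$ over its pools. The normalizing constants for the prefixes $y_{1:j}$ satisfy

$$Z_0=1,\qquad Z_j=\sum_{i<j}r_iZ_iK(i,j). \tag{2}$$

With $\varphi$ the standard normal density, and $i=0$ standing for no change,

$$p(y_{1:j})=Z_j\prod_{u=1}^{j}\varphi(y_u)\prod_{u=1}^{j-1}(1-\rho_u),\qquad \mathbb P(\text{latest change at }i\mid y_{1:j})=\frac{r_iZ_iK(i,j)}{Z_j}. \tag{3}$$

As in the quadratic bound for (2), we count operations on real numbers: arithmetic, comparisons, square roots, exponentials and logarithms.

**Theorem 1.** *Let $n\ge2$, $B\ge1$, $\varepsilon\in(0,1/2]$, $\kappa>0$ and the $\rho_j$ be given. There is a deterministic algorithm that, for every $y\in[-B,B]^n$, outputs after reading $y_j$ a number $\tilde Z_j$ with*

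$$Z_j\le\tilde Z_j\le e^{\varepsilon}Z_j .$$

*For every $j\le n$, its first $j$ steps use $O(j\log^{11}(nB/\varepsilon))$ operations. The implied constant is absolute.*

The data need not follow the model, and the cost does not depend on the prior. By (3), any entry of the filter is then available in $O(1)$ operations to within a factor $e^{\pm\varepsilon}$. The same holds for the marginal likelihood and the predictive density of $y_j$.

**Corollary 1.** *With $O(n\log^{11}(nB/\varepsilon))$ operations we can also:*

*(a) output $\mathbb E[\mu_j\mid y_{1:j}]$ online, to additive error $\varepsilon$;*

*(b) compute every $\mathbb P(\text{change at }j\mid y_{1:n})$ within a factor $e^{\pm\varepsilon}$, and every $\mathbb E[\mu_j\mid y_{1:n}]$ to additive error $\varepsilon$;*

*(c) prepare to draw partitions exactly from the posterior, with $O(n)$ expected operations per draw.*

### 2.2. Reduction to Gaussian sums.

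After grouping the locations $i$ into blocks, each term of (2) becomes $\int e^{f_i+q}$. The quadratic $f_i$ depends only on the candidate location, and the quadratic $q$ depends only on the present time. Throughout, a quadratic is a real polynomial of degree at most two.

**Definition 1 (Admissible query).** Fix quadratics $f_1,\dots,f_m$ and $X\ge2$. A quadratic $q$ is *admissible* if every $f_i+q$ has second derivative in $[-4,-1]$ and attains its maximum in $[-X,X]$.

**Theorem 2.** *Let $\eta\in(0,1/2]$. A deterministic algorithm can answer up to $N$ admissible queries $q$, each before seeing the next, returning*

$$I(q)=\sum_{i=1}^m\int e^{f_i(x)+q(x)}\,dx$$

*within a factor $e^{\pm\eta}$. It uses $O((m+N)\log^{10}(mNX/\eta))$ operations in total.*

Theorem 1 follows from Theorem 2 (Appendix A). Sections 3–5 develop the proof of Theorem 2.

### 2.3. Rashomon sets of means.

For a large absolute constant $C_0$, put

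$$R=\lceil C_0\log(mNX/\eta)\rceil,\qquad H=\lceil\log_2X\rceil,\qquad J=[-13R\,2^{H-1},\,13R\,2^{H-1}].$$

In particular, $H+2\le R$. Repeatedly bisecting $J$ gives a binary tree of closed intervals. We write $|U|$ and $c_U$ for the length and center of an interval $U$. Define

$$E=\max_if_i,\qquad G=\sum_ie^{f_i},\qquad \Phi_U(q)=\max_{x\in U}\{E(x)+q(x)\}.$$

We work in *stages* $k=H,H-1,\dots,0$, with decreasing tolerances $\tau_k=4^k$. The *stage-$k$ tree* consists of the intervals of depth at most $H-k$. Its leaves have length $13R\,2^k$.

**Definition 2 (Rashomon set).** The stage-$k$ Rashomon set of a query $q$ is

$$\Gamma_k(q)=\{x\in J:\ E(x)+q(x)\ge\Phi_J(q)-20R^2\tau_k\}.$$

In the changepoint problem, $x$ is a rescaled value of the current mean. The set $\Gamma_k(q)$ contains the values that some candidate location supports nearly as well as the best explanation does.

## 3. Pooling candidates

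We first need to evaluate $G$ without summing $m$ terms. Let $T(u)=\sum_{l\le8R}u^l/l!$. Taylor's theorem gives

$$|T(u)e^{-u}-1|\le e^{R}(e/8)^{8R}\le e^{-7R}\qquad\text{for }|u|\le R. \tag{4}$$

Split the candidates into two groups and compare their best scores at $x$. If one group trails by more than $R$, it is negligible. Otherwise (4) lets us fold it into the other group through a polynomial. Doing this recursively gives the following.

**Lemma 1.** *After $O(mR^5)$ operations of preprocessing, for any $x$ we can compute $E(x)$ in $O(R)$ operations, and a number $\tilde G(x)=(1+O(Rme^{-R}))G(x)$ in $O(R^2)$ operations.*

**Example 1 (continued).** In a block of locations $\{aL,\dots,(a+1)L-1\}$ with $a\ge1$, the scores $f_i(0)$ differ by $O(1)$. None is negligible. Near $x=0$, Lemma 1 pools all of them into one piecewise polynomial. □

## 4. Size of the Rashomon sets

A single Rashomon set can be large.

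**Example 2.** Let the $f_i$ be translates of $-x^2$ with widely separated peaks, and let $q=0$. Then $\Gamma_0(q)$ has $m$ components, so enumerating $N$ similar sets separately costs order $mN$. However, another query is near-optimal at three of these peaks only if it takes nearly equal values there. It must then be close to a constant. □

To measure closeness, write $\|p\|_U=\max_Up-\min_Up$. This seminorm can only decrease when $U$ shrinks.

**Definition 3 (Key).** The stage-$k$ *key* of $q$ on $U$ is

$$\operatorname{key}_k(U,q)=\left(\left\lfloor\frac{2|U|\,q'(c_U)}{\tau_k}\right\rfloor,\ \left\lfloor\frac{2|U|^2q''}{\tau_k}\right\rfloor\right).$$

If $p$ and $q$ have the same key, expanding $q-p$ about $c_U$ gives

$$\|q-p\|_U\le\tau_k/2+\tau_k/16\le\tau_k. \tag{5}$$

**Definition 4 (Pinned query).** At stage $k$, a query $q$ is *pinned* at $U$ if $\Gamma_k(q)$ contains a point of $U$, a point at distance between $|U|$ and $4|U|$ from $U$, and a point at distance at least $5|U|$ from $U$.

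The first lemma says that few pinned configurations exist, over all possible queries.

**Lemma 2.** *Fix a stage $k$.*

*(a) At each depth of the stage-$k$ tree, there are at most $20m$ intervals at which some admissible query is pinned.*

*(b) The queries pinned at a given interval have $O(R^4)$ distinct keys there.*

The second says that a large enumeration must contain many pinned intervals. A *search tree* for $q$ is a subset of the stage-$k$ tree that is closed under taking ancestors and whose intervals all meet $\Gamma_k(q)$.

**Lemma 3.** *If $q$ is pinned at $P$ intervals of a search tree $\mathcal C$ for $q$, then*

$$|\mathcal C|\le6(H+1)\big(P+13(H+1)\big).$$

Together they bound the total work, provided no key is explored twice.

**Theorem 3.** *Fix a stage $k$. Let $\mathcal C_1,\dots,\mathcal C_N$ be search trees, possibly empty, for admissible queries $q_1,\dots,q_N$. Suppose the pairs $(U,\operatorname{key}_k(U,q_a))$, for $a\le N$ and $U\in\mathcal C_a$, are all distinct. Then*

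$$\sum_a|\mathcal C_a|=O(mR^6+NR^2).$$

## 5. Enumerating Rashomon sets

### 5.1. Branch and bound.

Pruning requires estimates of $\Phi_U(q)$, which we obtain from the previous, coarser stage. At stage $H$ the root is a leaf, so nothing has to be pruned.

For a stage-$k$ leaf $U$, let $\operatorname{grid}_k(U,q)$ be the maximum of $E+q$ over the $13R+1$ points that cut $U$ into pieces of length $2^k$. Since $(f_i+q)''\ge-4$,

$$0\le\Phi_U(q)-\operatorname{grid}_k(U,q)\le\tau_k/2. \tag{6}$$

The algorithm stores *records*. A record $e$ has a stage, an interval $U$, an *owner* $p_e$ (the query that created it), and a value $v_e$. If $U$ is not a leaf, then for each child $V$ the record either marks $V$ as discarded or points to a record $e_V$ of the same stage. For any query $q$, the record supplies the estimate

$$v_e(q)=v_e+(q-p_e)(c_U).$$

**Algorithm 1.** $\textsf{Visit}(k,U,q,g)$. The *guide* $g$ is a stage-$(k+1)$ record for $U$. It is omitted when $U$ is a stage-$k$ leaf.

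1. If a stage-$k$ record for $U$ is stored under $\operatorname{key}_k(U,q)$, return it.
2. Create a record $e$ for $U$ with owner $q$.
3. If $U$ is a stage-$k$ leaf, set $v_e=\operatorname{grid}_k(U,q)$ and go to line 7.
4. For each child $V$ of $U$, set $b_V=\operatorname{grid}_k(V,q)$ if $V$ is a stage-$k$ leaf. Otherwise set $b_V=-\infty$ if $g$ discarded $V$, and $b_V=v_{g_V}(q)$ if it did not.
5. Keep the children with $b_V\ge\max_{V'}b_{V'}-12R\tau_k$ and discard the rest. For each kept child, set $e_V=\textsf{Visit}(k,V,q,g_V)$.
6. Set $v_e=\max_{V\text{ kept}}v_{e_V}(q)$.
7. Store $e$ under $\operatorname{key}_k(U,q)$ and return it.

To process a query $q$, we call $\textsf{Visit}$ on $J$ for $k=H,\dots,0$, passing each returned record to the next call as its guide. Records persist between queries.

**Theorem 4.** *Every stage-$k$ record $e$, with interval $U$ of depth $d$ and owner $p$, satisfies the following.*

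*(a) $|v_e-\Phi_U(p)|\le(H+1-d)\tau_k$.*

*(b) If the child $V$ is discarded, then $\Phi_V(p)\le\Phi_U(p)-4R\tau_k$.*

*(c) If the child $V$ is kept, then $\Phi_V(p)\ge\Phi_U(p)-20R\tau_k$ and $\|p-p_{e_V}\|_V\le\tau_k$.*

Part (b) says that pruning is safe. Part (c) says that the search stays inside the Rashomon set, so Theorem 3 applies.

### 5.2. Summarizing the sets.

Let $\mathcal X$ be the set of multiples of $1/R$ in $J$, excluding the right endpoint. When assigning points of $\mathcal X$ to intervals, we treat the intervals as open on the right. For a quadratic $D$ with $\|D\|_V\le1$, define the polynomial

$$\omega_V[D](x)=e^{D(c_V)}\,T\big(D(x)-D(c_V)\big).$$

It has degree at most $16R$. By (4), it equals $e^{D}$ on $V$ up to relative error $e^{-7R}$.

We attach a positive measure $\nu_e$ on $\mathcal X\cap U$ to each stage-$0$ record $e$:

$$\nu_e(\{x\})=\frac1R\,\tilde G(x)e^{p_e(x)}\ \text{ at a leaf},\qquad \nu_e=\sum_{V\text{ kept}}\omega_V[p_e-p_{e_V}]\,\nu_{e_V}\ \text{ otherwise}. \tag{7}$$

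A record of depth $d$ stores only the moments of $\nu_e$ up to order $16R(d+1)$. By (7), these are exact linear combinations of the moments stored by its children.

If $e$ is the stage-$0$ record returned for $J$, we answer the query $q$ with

$$\tilde I(q)=\int\omega_J[q-p_e]\,d\nu_e, \tag{8}$$

which needs only the stored moments. Appendix D shows that this has the accuracy and cost claimed in Theorem 2.

## 6. Related work

Exact inference for changepoint partitions was developed by Yao (1984), Barry and Hartigan (1992) and Fearnhead (2006). Recursion (2) takes quadratic time. Adams and MacKay (2007) suggest discarding run lengths of small total mass, and Fearnhead and Liu (2007) resample them. Example 1 shows that any such method can need $\Omega(n)$ support points. The recent Bagel algorithm of Yang, Fearnhead and Grose (2026) merges neighboring locations instead. We know of no guarantee like Theorem 1 for merging methods.

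Another route is to discretize the mean and apply the fixed-share update of Herbster and Warmuth (1998). This can be made accurate, but it costs about $B\sqrt n$ operations per step, up to logarithms. Hazan and Seshadhri (2009) and György, Linder and Lugosi (2012) reach logarithmic cost per step by retiring candidates on a fixed schedule. They bound regret and do not approximate the posterior.

The upper envelope of quadratics in the mean is the central object of functional pruning (Maidstone et al., 2017; Runge, Truong and Querné, 2025). That literature seeks the single best partition. Summing over all partitions also requires the candidates that lie below the envelope.

Restricting inference to a window around the best model goes back to Occam's window (Madigan and Raftery, 1994). From Venkateswaran et al. (2024) we take the plan of enumerating the window, bounding its size and bounding the omitted mass. We also follow them in locating the optimum with a loose window before tightening it. Their size bound concerns one data set, whereas Theorem 3 concerns a whole stream of queries.

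Several numerical ingredients are borrowed.

- Gupta et al. (2025) combine a logarithmic window with polynomial moments to compute softmax attention.
- Huang and Chen (2026) obtain near-linear attention in low dimension, and also interpolate in temperature, much as our stages do. These two algorithms treat a finite list of keys and a batch of queries. Here the queries arrive online and integrate over a continuum, whose explicit discretization would grow linearly in $B$.
- Translating expansions along a tree is the principle of the fast Gauss transform (Greengard and Strain, 1991). Our keys trade interval length against resolution as butterfly algorithms do (Candès, Demanet and Ying, 2009).
- The dyadic blocking of the past is in the style of Hairer, Lubich and Schlichte (1985).
- Corollary 1(a) uses Tweedie's formula (see Efron, 2011). Corollary 1(c) combines the backward simulation of Fearnhead (2006) with rejection from upper bounds, as in Huber (2006).

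## 7. Discussion

We have shown that the Gaussian changepoint posterior can be tracked to any inverse-polynomial accuracy in near-linear total time, on all data of polynomial range. The argument does not need any one Rashomon set to be small. It needs only that large ones recur.

The result has limits. The cost is amortized, and memory is near-linear in $n$. We count real operations and have not analyzed floating-point error. The exponent $11$ is not optimized and we report no simulations, so we make no claim of practical speed.

Two extensions seem natural. The first is to other one-parameter families, such as Poisson rates or Gaussian variances. Their log-likelihoods also lie in a three-dimensional function space, but their curvature is not uniform. The second is to pools with two or more unknown parameters, for which Lemma 2 would need a new argument.

## Appendix A. Appendix to changepoint posteriors

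**Proof of the claim in Example 1.** Here $K(i,j)=(j-i+1)^{-1/2}$, and $r_i=r=1/(2\pi\sqrt n)$ for $i\ge1$. The term $i=0$ in (2) gives $Z_j\ge(j+1)^{-1/2}$.

We show by induction that $Z_j\le2j^{-1/2}$ for $1\le j\le n$. By convexity,

$$\sum_{0<i<j}(i(j-i))^{-1/2}\le\int_0^j(x(j-x))^{-1/2}\,dx=\pi.$$

Hence $Z_j\le j^{-1/2}+2\pi r\le2j^{-1/2}$. For $1\le i<n$, the probability in (3) at time $n$ is therefore at least $r\,n^{-1}/(2n^{-1/2})=1/(4\pi n)$. □

**Proof of Theorem 1.** Put $\tilde Z_0=1$ and $\eta=\varepsilon/(2n)$. At time $j$ we estimate

$$\Sigma_j=\sum_{i<j}r_i\tilde Z_iK(i,j).$$

The term $i=j-1$ is computed directly.

For each power of two $L$, let $a_L=\max\{0,L(\lfloor j/L\rfloor-1)\}$. Then $a_1=j-1$, and $a_L=0$ for $L>j/2$. The ranges $[a_{2L},a_L)$ therefore partition the remaining indices. Each range consists of at most two blocks $[aL,(a+1)L)$, with $\lfloor j/L\rfloor\in\{a+2,a+3\}$. It follows that each block is used at no more than $2L$ times $j$. Whenever it is used, its indices satisfy $L<j-i<4L$, and its $\tilde Z_i$ are already known.

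For a block of length $L$, put $s=\sqrt{L+\kappa}$ and

$$f_i(x)=\log(r_i\tilde Z_i)-\frac{S_ix}{s}+\frac{i\,x^2}{2s^2},\qquad q_j(x)=\frac{S_jx}{s}-\frac{(j+\kappa)x^2}{2s^2}.$$

Substituting $x=s\mu$ shows that the block contributes $\sqrt{\kappa/(2\pi s^2)}\,I(q_j)$ to $\Sigma_j$.

We have $-(f_i+q_j)''=(j-i+\kappa)/s^2\in[1,4]$. The maximizer of $f_i+q_j$ has absolute value

$$\frac{s\,|S_j-S_i|}{j-i+\kappa}\le\frac{4LB}{s}\le4B\sqrt n .$$

So $q_j$ is admissible with $X=4B\sqrt n$. When a block is first used, we start the algorithm of Theorem 2 for it, with $m=L$ and $N=2L$.

Let $\tilde Z_j$ be $e^\eta$ times the resulting estimate of $\Sigma_j$. Then

$$\Sigma_j\le\tilde Z_j\le e^{\varepsilon/n}\Sigma_j. \tag{9}$$

Induction using (2) gives $Z_j\le\tilde Z_j\le e^{j\varepsilon/n}Z_j$.

By time $j$, at most $j/L$ blocks of length $L$ have been started. Each costs $O(L\log^{10}(nB/\varepsilon))$ in total. Summing over the $O(\log n)$ lengths proves the bound. □

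**Proof of Corollary 1.** Below we run Theorem 1 with accuracy polynomially small in $\varepsilon/(nB)$. This changes its cost by a constant factor.

(a) Let $\Lambda(\delta)$ be the change in $\log Z_j$ when $y_j$ is replaced by $y_j+\delta$. By the integral form of $K$,

$$\Lambda(\delta)=\log\mathbb E[e^{\delta\mu_j}\mid y_{1:j}].$$

Thus $\Lambda'(0)$ is the required mean. For $0\le\delta\le1$, $\Lambda''(\delta)$ is the variance of a mixture of Gaussians with means in $[-B-1,B+1]$ and variances at most $1$. So $\Lambda''\le5B^2$.

For $\delta=\varepsilon/(5B^2)$, we get $|\Lambda(\delta)/\delta-\Lambda'(0)|\le\varepsilon/2$. Run the algorithm with bound $B+1$ and accuracy $\delta\varepsilon/2$, making one extra query per block at each step. This gives $\Lambda(\delta)/\delta$ to within $\varepsilon/2$.

(b) The model is symmetric under time reversal. A run on the reversed data estimates the normalizing constant $Z_j'$ of each suffix $y_{j+1:n}$, and the probability of a change at $j$ is $r_jZ_jZ_j'/Z_n$.

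For the means, write

$$\mu_u=\mu_1+\sum_{j<u}\mathbf 1\{\text{change at }j\}(\mu_{j+1}-\mu_j).$$

Given a change at $j$, the two sides are independent. The conditional means of $\mu_j$ and $\mu_{j+1}$ are then the filtered means from the forward and reversed runs. The mean of $\mu_1$ is the last filtered mean of the reversed run. All these means lie in $[-B,B]$. Computing each ingredient to accuracy $\varepsilon/(CnB)$, for a large constant $C$, and taking prefix sums gives the claim.

(c) Start at $j=n$ and move to $i<j$ with probability $r_i\tilde Z_iK(i,j)/\tilde Z_j$. By (9), these probabilities sum to at most one. With the remaining probability, restart from $n$. Stop on reaching $0$.

The probability that an attempt produces a given partition telescopes to $\prod r_iK(i,j)/\tilde Z_n$, where the product is over its pools. The output therefore has exactly the posterior law, and each attempt succeeds with probability $Z_n/\tilde Z_n\ge e^{-\varepsilon}$. Each move is made by drawing one uniform variable and scanning $i=j-1,j-2,\dots$. An attempt scans each index at most once, so it costs $O(n)$. □

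## Appendix B. Appendix to pooling candidates

We use one standard fact: the pointwise maximum of $m$ quadratics has at most $2m-1$ pieces. This is the bound for Davenport–Schinzel sequences of order two (Sharir and Agarwal, 1995).

**Proof of Lemma 1.** Arrange the indices in a balanced binary tree. For a node with index set $A$, let $E_A=\max_{i\in A}f_i$ and $G_A=\sum_{i\in A}e^{f_i}$. We store $E_A$, together with a piecewise polynomial $P_A$ such that $e^{E_A}P_A$ approximates $G_A$. For a singleton, $P_A=1$.

Let $A$ have children $A'$ and $A''$. The breakpoints of $E_{A'}$ and $E_{A''}$ cut the line into $O(|A|)$ intervals. On each of them, $E_{A'}-E_{A''}$ is a single quadratic. Cut further where this quadratic crosses $-R$, $0$ or $R$, which adds at most six cuts per interval. These cuts determine $E_A$. Finally, add the breakpoints of $P_{A'}$ and $P_{A''}$.

On a resulting cell, suppose without loss of generality that $u=E_{A''}-E_{A'}\le0$. Set

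$$P_A=\begin{cases}P_{A'}+T(u)\,P_{A''}&\text{if }u\ge-R\text{ on the cell},\\ P_{A'}&\text{otherwise.}\end{cases}$$

In the first case, (4) bounds the new relative error by $e^{-7R}$. In the second case, $G_{A''}\le me^{E_{A''}}\le me^{-R}G_{A'}$. All terms are positive, so each level of the tree multiplies the approximation ratio by $1+O(me^{-R})$. There are $O(\log m)=O(R)$ levels. Hence $\tilde G=e^{E}P_{\{1,\dots,m\}}$ has the stated accuracy.

The number of cells of $P_A$ is at most the total for its children plus $O(|A|)$. It is therefore $O(|A|\log(2|A|))$, and the whole tree has $O(mR^2)$ cells. Degrees grow by at most $16R$ per level, so they are $O(R^2)$, and each cell costs $O(R^3)$ operations. Evaluation uses binary search and Horner's rule. □

## Appendix C. Appendix to size of the Rashomon sets

Throughout this appendix, $W=20R^2\tau_k$.

**Proof of Lemma 2.** (a) Let an admissible $q$ be pinned at $U$, and put $w=|U|\ge13R\,2^k$. There are points $a,b\in\Gamma_k(q)$ with $a\in U$ and with $b$ at distance between $w$ and $4w$ from $U$.

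Suppose $E$ equals a single $f_i$ between $a$ and $b$. Since $(f_i+q)''\le-1$, the value of $E+q$ at their midpoint is at least

$$\Phi_J(q)-W+\frac{w^2}{8}\ \ge\ \Phi_J(q)+\left(\frac{169}{8}-20\right)R^2\tau_k\ >\ \Phi_J(q).$$

This is impossible, so $E$ has a breakpoint within distance $4w$ of $U$. There are fewer than $2m$ breakpoints, and each is within distance $4w$ of at most ten intervals of this depth.

(b) Again put $w=|U|$. Sort the queries pinned at $U$ into four classes, according to the sides of $U$ on which the second and third points of Definition 4 lie. Each class determines three intervals: $U$, an interval $U_1$ at distances $[w,4w]$ from $U$, and a ray $U_2$ at distances at least $5w$. These are pairwise at distance at least $w$.

Take $q$ and $p$ in the same class, and consider the quadratic

$$D=\big(q-\Phi_J(q)\big)-\big(p-\Phi_J(p)\big)=\big(E+q-\Phi_J(q)\big)-\big(E+p-\Phi_J(p)\big).$$

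Both bracketed terms on the right are nonpositive on $J$. Hence $D\ge-W$ on $\Gamma_k(q)$ and $D\le W$ on $\Gamma_k(p)$.

Each of $U$, $U_1$, $U_2$ meets both Rashomon sets. By the intermediate value theorem, there are $\alpha\in U$, $\beta\in U_1$ and $\gamma\in U_2$ at which $|D|\le W$. The divided differences $D[\alpha,\beta]$ and $D[\beta,\gamma]$ are therefore at most $2W/w$ in absolute value, and

$$|D''|=\frac{2\,|D[\beta,\gamma]-D[\alpha,\beta]|}{|\gamma-\alpha|}\le\frac{2W}{w^2}.$$

Also $D'((\alpha+\beta)/2)=D[\alpha,\beta]$, and $(\alpha+\beta)/2$ is within $2.5w$ of $c_U$. Thus $|D'(c_U)|\le7W/w$.

Within a class, each coordinate of the key therefore takes $O(W/\tau_k)=O(R^2)$ values. □

**Proof of Lemma 3.** Assume $\mathcal C$ is nonempty, and write $\Gamma=\Gamma_k(q)$. Call an interval $U\in\mathcal C$ *wide* if $11|U|>\operatorname{diam}\Gamma$. The root is wide. Every interval of $\mathcal C$ meets $\Gamma$, so at most $13$ are wide at each depth.

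If $U$ is not wide, one of the two extreme points of $\Gamma$ is at distance at least $5|U|$ from $U$. So if $U\in\mathcal C$ is neither wide nor pinned, then

$$\text{no point of }\Gamma\text{ is at distance between }|U|\text{ and }4|U|\text{ from }U. \tag{10}$$

Call an interval of $\mathcal C$ with no child in $\mathcal C$ a *tip*. Assign each tip to its lowest ancestor, itself included, that is wide or pinned. We claim that each interval $V$ receives at most six tips.

This is clear if $V$ is a tip. Otherwise, let $U$ be a shortest tip assigned to $V$, and choose $a\in U\cap\Gamma$. Every tree interval $U'$ with $U\subseteq U'\subsetneq V$ satisfies (10).

Suppose some $b\in\Gamma\cap V$ has $|a-b|\ge2|U|$. The lengths of the intervals $U'$ run through $|U|,2|U|,\dots,|V|/2$, so one of them satisfies $2|U'|\le|a-b|\le4|U'|$. The distance from $b$ to this $U'$ lies in $[|U'|,4|U'|]$, contradicting (10).

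Hence $\Gamma\cap V\subseteq(a-2|U|,a+2|U|)$. The tips assigned to $V$ all meet this interval, have disjoint interiors, and have length at least $|U|$. There are at most six of them, which proves the claim.

So $\mathcal C$ has at most $6(P+13(H+1))$ tips. Every interval of $\mathcal C$ is an ancestor of a tip, and each tip has at most $H+1$ ancestors, itself included. □

**Proof of Theorem 3.** Let $P_a$ be the number of intervals of $\mathcal C_a$ at which $q_a$ is pinned. The pairs of interval and key are distinct, so Lemma 2 gives

$$\sum_aP_a\le(H+1)\cdot20m\cdot O(R^4)=O(mR^5).$$

Summing Lemma 3 over $a$ gives the result. □

## Appendix D. Appendix to Rashomon set enumeration

Two inequalities follow directly from the definition of $\Phi$. For quadratics $p,q$ and intervals $V\subseteq U$,

$$|\Phi_U(q)-\Phi_U(p)-(q-p)(c_U)|\le\|q-p\|_U, \tag{11}$$

$$\Phi_V(q)-\Phi_U(q)\le\Phi_V(p)-\Phi_U(p)+\|q-p\|_U. \tag{12}$$

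**Proof of Theorem 4.** We use induction on the order in which records are completed. By (5), a call $\textsf{Visit}(k,U,q,\cdot)$ always returns a record whose owner $p$ satisfies $\|q-p\|_U\le\tau_k$. This gives the second half of (c).

We first check the guides. A guide $g$ passed at depth $d$ satisfies

$$\|q-p_g\|_U\le(d+1)\tau_{k+1}. \tag{13}$$

At the root, this is the observation just made. If it holds for $U$ and $g$ kept the child $V$, then (c) for $g$ gives $\|q-p_{g_V}\|_V\le(d+2)\tau_{k+1}$, which is (13) for $V$. Line 4 consults $g$ only when $V$ is not a stage-$k$ leaf. In that case $U$ is not a stage-$(k+1)$ leaf, so $g$ has the required entries.

Now let $e$ be created by the query $q$. If $U$ is a leaf, (a) follows from (6). Otherwise we examine the scores $b_V$.

*Finite scores.* Every finite $b_V$ satisfies

$$|b_V-\Phi_V(q)|\le4R\tau_k. \tag{14}$$

For a leaf $V$, this is (6). Otherwise, (a) for $g_V$, together with (11) and (13), bounds the error by

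$$(H-d)\tau_{k+1}+(d+2)\tau_{k+1}=4(H+2)\tau_k\le4R\tau_k.$$

*Infinite scores.* If $b_V=-\infty$, then (b) for $g$, together with (12) and (13), gives

$$\Phi_V(q)\le\Phi_U(q)-16R\tau_k+4R\tau_k.$$

So (b) holds for $V$. In particular, a child that attains $\Phi_U(q)$ has a finite score. By (14), $\max_Vb_V$ is then within $4R\tau_k$ of $\Phi_U(q)$.

*The pruning rule.* A discarded child with a finite score has

$$\Phi_V(q)\le\Phi_U(q)+(4-12+4)R\tau_k,$$

which is (b). A kept child has

$$\Phi_V(q)\ge\Phi_U(q)-(4+12+4)R\tau_k,$$

which is the first half of (c).

*The value.* By (b), $\Phi_U(q)$ is the maximum of $\Phi_V(q)$ over the kept children. For each of these, (a) for $e_V$ and (11) give

$$|v_{e_V}(q)-\Phi_V(q)|\le(H-d)\tau_k+\tau_k.$$

Taking maxima proves (a). □

**Proof of Theorem 2.** Subtracting $f_1$ from every $f_i$ and adding it to every query leaves $I(q)$ unchanged. We may therefore assume $f_1=0$. Keys are then integers of size polynomial in $RX$, and bisection finds them in $O(R)$ operations. Records are kept in a balanced search tree, at $O(R)$ operations per access.

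*Quadrature.* Write $f_i+q=\psi_0-a(x-v)^2/2$, with $a\in[1,4]$ and $|v|\le X$. Its exponential has integral $e^{\psi_0}\sqrt{2\pi/a}\ge e^{\psi_0}$. In particular,

$$I(q)\ge e^{\Phi_J(q)}. \tag{15}$$

Poisson summation gives

$$\frac1R\sum_{x\in\mathbb Z/R}e^{f_i(x)+q(x)}=\Big(1+2\sum_{l\ge1}e^{-2\pi^2l^2R^2/a}\cos(2\pi lRv)\Big)\int e^{f_i+q}.$$

Lattice points outside $\mathcal X$ are at distance at least $R$ from $v$, so they contribute $O(e^{-R})e^{\psi_0}$. Summing over $i$,

$$\frac1R\sum_{x\in\mathcal X}G(x)e^{q(x)}=\big(1+O(e^{-R})\big)I(q). \tag{16}$$

*Omitted mass.* Follow the pointers down from the stage-$0$ record returned for $J$. Each interval is reached at most once. By Theorem 4(c), a record $e$ reached at depth $d$, with interval $U$, satisfies $\|q-p_e\|_U\le d+1\le R$.

Let $\mathcal X'$ be the set of points of $\mathcal X$ that belong to the leaves reached. Any other $x\in\mathcal X$ lies in a child $V$ discarded by one of these records. By Theorem 4(b) and (12),

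$$E(x)+q(x)\le\Phi_V(q)\le\Phi_J(q)-3R.$$

Now use $G\le me^E$, $|J|\le26RX$ and (15). The points outside $\mathcal X'$ contribute at most $26RXm\,e^{-3R}I(q)$ to (16), which is $O(e^{-R})I(q)$.

*Retained mass.* Unroll (7) and (8). A point $x\in\mathcal X'$ receives its leaf weight times $H+1$ factors $\omega$. Each factor equals the exponential it replaces up to relative error $e^{-7R}$, and the exponents telescope to $q(x)$. With Lemma 1, this gives

$$\tilde I(q)=\big(1+O(Rme^{-R})\big)\frac1R\sum_{x\in\mathcal X'}G(x)e^{q(x)}=\big(1+O(Rme^{-R})\big)I(q).$$

For $C_0$ large enough, the ratio lies within $e^{\pm\eta}$.

*Cost.* Fix a stage $k$. The intervals of the records created by a query $q$ form a set closed under taking ancestors. Applying Theorem 4(c) along the path from the root, each such interval $U$ has

$$\Phi_U(q)\ge\Phi_J(q)-20RH\tau_k.$$

So $U$ meets $\Gamma_k(q)$, and these intervals form a search tree for $q$. By line 1, no pair of interval and key is created twice. Theorem 3 therefore bounds the number of records at each stage by $O(mR^6+NR^2)$.

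Apart from moments, each record costs $O(R^2)$ operations, including the lookups for its children. Each query also makes $H+1$ lookups at the root and evaluates (8), at a further cost of $O(R^2)$.

A stage-$0$ record stores $O(R^2)$ moments. At a leaf, these are sums over $13R^2$ lattice points, and cost $O(R^4)$ by Lemma 1. Elsewhere, (7) gives them in $O(R^3)$ operations. Including the preprocessing of Lemma 1, the total is

$$O(mR^5)+O(mR^6+NR^2)\cdot O\big((H+1)R^2+R^4\big)=O\big((m+N)R^{10}\big).\qquad\square$$
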